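\documentclass{article}
\usepackage{amsmath,amssymb}
\def\be{\begin{equation}}
\def\ee{\end{equation}}
\def\d{\partial}
\def\z{\zeta}
\def\bz{{\bar\zeta}}
\def\cL{{\cal L}}
\def\cS{{\cal S}}
\def\cD{{\cal D}}
\def\re{{\rm Re}\,}
\begin{document}

\title{Kerr geometry from the complex position operator:\\
the exact domain of the classical limit}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The mean position of the Dirac electron has been related heuristically to the complex source of the Kerr geometry. We give this relation an exact form for any spin $s$, and determine where the field of the resulting point source tends to the Kerr-Newman field as $s\to\infty$ with $a=s/m$ fixed. It does so precisely outside a lens bounded by a rotated Szeg\H{o} curve, whose rim is the Kerr ring and whose half-thickness is $a/e$. Inside the lens it grows exponentially, and the ring singularity is smoothed over a width $a/\sqrt{2s}$. The same lens, in Weyl coordinates, bounds the domain of convergence of the exact Einstein-Maxwell solutions with these axis data, for arbitrary mass and charge. For a black hole it extends beyond the horizon to the equator of the ergosurface.
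\end{abstract}

\section{Introduction}

The view that a spinning elementary particle carries the Kerr-Newman geometry rests on three observations:

a/ The Kerr-Newman solution has the Dirac gyromagnetic ratio \cite{Car}.

b/ It is generated by a source displaced into complex space by the vector $i\vec a$, where $a=J/m$ \cite{App,New}. Burinskii \cite{Bur} noticed a similar displacement in the Foldy-Wouthuysen mean position of the electron at rest, and proposed that the complex Kerr geometry underlies the Dirac equation.

c/ The minimally coupled amplitudes of a particle of spin $s$ \cite{AHH} reproduce all the Kerr-Newman multipoles, and the complex shift itself, in the limit $s\to\infty$ \cite{GOV,CHKL,AHO,Moy}.

None of these arguments follows the field of a quantum particle into the region of the ring. The argument b/ is an analogy between coordinates. The limit in c/ is taken at fixed multipole order or fixed momentum transfer, and at the leading order in the couplings. In position space this controls only the distances $R>a$, where the multipole series converges. The work on the disk source \cite{BGPR}, on nonlinear world-line actions \cite{Kim2} and on the metric at higher orders in $G$ \cite{DLLR,SV} starts from the classical source, after the limit has been taken. At any finite spin, however, the point source has no ring and no second sheet.

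\smallskip
{\it Question: in which part of space does the field of a particle of finite spin approach the Kerr-Newman field?}
\smallskip

Let $\rho,z$ be cylindrical coordinates and $R=\sqrt{\rho^2+z^2}$. The answer is the exterior of the lens
\be \cL=\{\,R\le a,\quad R\,e^{1-\rho/a}\le a\,\}. \label{lens}\ee
It meets the sphere $R=a$ only along the Kerr ring and cuts the axis at $z=\pm a/e$.

\smallskip
{\it The field converges at the rate $1/s$ outside $\cL$, and the convergence does not extend across the surface of $\cL$. This holds in flat space (Theorem 1) and in the full Einstein-Maxwell theory (Theorem 3).}
\smallskip

Theorem 2 gives the field at the ring. To our knowledge these three statements are new. Sections 2 and 3 prepare them, and section 3 puts the relation b/ in an exact form using known ingredients. We set $\hbar=c=1$ and $N=2s$. The limit $N\to\infty$ with fixed $a$ is the classical limit at fixed mass, charge and angular momentum, and the classical quantities carry the subscript $\infty$.

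\section{Complex structure of the Kerr-Newman solution}

In flat space the Kerr-Newman electromagnetic field is $\vec E+i\vec B=-q\nabla\Phi_\infty$, where
\be \Phi_\infty=\frac1{\tilde r},\qquad \tilde r=\sqrt{\rho^2+(z-ia)^2},\qquad \re\tilde r>0 \ee
is the Appell potential. It is defined off the disk $z=0$, $\rho\le a$, and branches at the rim. With $\cos\vartheta=z/R$, it has for $R>a$ the expansion $\sum_l(ia)^lP_l(\cos\vartheta)R^{-l-1}$.

Gravity is included as follows. Let $M\ge0$ and $Q$ be the mass and charge in geometric units, let $\kappa=M^2-Q^2$, and read $\rho,z$ as Weyl coordinates. Ernst showed \cite{Ern} that an axisymmetric solution of
\be \delta\,\nabla^2W+2\kappa\bar W(\nabla W)^2=0,\qquad \delta=1-\kappa|W|^2 , \label{Ernst}\ee
with the flat operator $\nabla$, defines a stationary Einstein-Maxwell field. Its Ernst potentials and time component of the metric are
\be {\cal E}=\frac{1-MW}{1+MW},\qquad {\cal A}=\frac{QW}{1+MW},\qquad g_{tt}=\frac{\delta}{|1+MW|^2}. \label{pot}\ee
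The remaining components follow by quadratures. In terms of the Boyer-Lindquist coordinates $r,\theta$ and of $\sigma^2=\kappa-a^2$, the Kerr-Newman solution is
\be W_\infty=\frac1{r-M-ia\cos\theta},\quad \rho=\sqrt{(r-M)^2-\sigma^2}\,\sin\theta,\quad z=(r-M)\cos\theta . \label{KN}\ee
Put $\z=z+i\rho$. The region $r>M+|\re\sigma|$ covers the Weyl space except for the set $\Sigma$ where $\z$ lies on the segment $[-\sigma,\sigma]$. For real $\sigma$ this set is the horizon. For imaginary $\sigma$, as with the parameters of the electron, it is the disk $r=M$.

Notice that $W_\infty=\Phi_\infty$ on the axis. An analytic solution of (\ref{Ernst}) is determined by its axis values \cite{FHP}. Therefore, {\it the Appell potential determines the whole nonlinear solution.}

\section{Dirac equation and the complex position operator}

\subsection{Two chiral positions}

In the Weyl basis $\Psi=(\phi,\chi)$, with $\sigma^\mu=(1,\vec\sigma)$, $\bar\sigma^\mu=(1,-\vec\sigma)$ and signature $(+,-,-,-)$, the free Dirac equation is
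\be i\sigma^\mu\d_\mu\chi=m\phi,\qquad i\bar\sigma^\mu\d_\mu\phi=m\chi . \label{Dir}\ee
Let $P_+$ and $P_-$ project on $\chi$ and $\phi$, and consider
\be \vec Z_\pm=\vec x+\frac im\,\vec\gamma P_\pm . \ee
Their half-sum $\vec x+i\vec\gamma/2m$ is the spatial part of the operator used in \cite{Bur}, which goes back to Bunge \cite{Bun}. The half-sum is Hermitean, so an imaginary displacement has to be sought in the separate chiral terms. Since $\gamma^kP_\pm\gamma^lP_\pm=0$, the components of each $\vec Z_\pm$ commute, and
$h(\vec Z_\pm)=h(\vec x)+\frac im\,\d_kh\,\gamma^kP_\pm$ for every polynomial $h$. This is the Dirac form of the complex center of mass \cite{NW}, whose commutativity was shown in general in \cite{Kim1}.

Now substitute (\ref{Dir}) for $\phi$ and $\chi^\dagger$ in the current $J^\mu=q(\chi^\dagger\sigma^\mu\chi+\phi^\dagger\bar\sigma^\mu\phi)$. One obtains a chiral Gordon decomposition
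\be J^0=j^0+i\nabla\cdot\vec\mu,\qquad \vec J=\vec j-i\d_t\vec\mu+\nabla\times\vec\mu, \label{Gor}\ee
where
\be j^\nu=\frac{iq}m(\phi^\dagger\d^\nu\chi-\d^\nu\phi^\dagger\chi),\qquad \vec\mu=\frac qm\,\phi^\dagger\vec\sigma\chi . \label{j}\ee
By (\ref{Gor}), the Maxwell equations for the vector $\vec F=\vec E+i\vec B-4\pi i\vec\mu$ become
\be \nabla\cdot\vec F=4\pi j^0,\qquad \nabla\times\vec F=i\d_t\vec F+4\pi i\vec j . \ee
The spin current has dropped out. An integration by parts gives, moreover,
\be \int h\,j^0\,d^3x=q\int\Psi^\dagger h(\vec Z_+)\Psi\,d^3x . \label{hZ}\ee

For positive energy $p_0=\sqrt{m^2+\vec p^{\,2}}$ we write
\be \phi=\sqrt{\frac m{2p_0}}\;b^{-1}\psi,\qquad \chi=\sqrt{\frac m{2p_0}}\;b\,\psi,\qquad b=\Big(\frac{p_0+\vec p\cdot\vec\sigma}m\Big)^{1/2}. \label{FW}\ee
Here $\psi(\vec p)$ is the Foldy-Wouthuysen wave function, on which the mean position acts as $\vec X=i\nabla_p$ \cite{FW}. Inserting (\ref{FW}) in (\ref{j}), we find
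\be \int h\,j^0\,d^3x=\frac q2\,\big\langle\psi\big|\,p_0^{1/2}h(\vec Z)p_0^{-1/2}+p_0^{-1/2}h(\vec Z)p_0^{1/2}\big|\psi\big\rangle,\qquad \vec Z=b^{-1}\vec Xb . \label{scal}\ee
This is the charge density of a spinless particle, with $\vec Z$ in place of its position. For linear $h$ the operator in (\ref{scal}) equals $2h(\vec Z)$, so by (\ref{hZ}) $\vec Z$ is the positive-energy part of $\vec Z_+$. At $\vec p=0$ it reduces to $\vec X+i\vec\sigma/2m$.

Therefore, {\it apart from the local term $4\pi i\vec\mu$, the field $\vec E+i\vec B$ of any positive-energy Dirac wave is that of a spinless charge at the complex position $\vec Z$, which is the mean position conjugated by the spinor boost.}

\subsection{Arbitrary spin and the point source}

For spin $s=N/2$ we take $\psi$ to be a symmetric spinor of rank $N$, and replace $b$ by $b^{\otimes N}$ in (\ref{FW}) and (\ref{scal}). Consider a fully polarized packet $\psi=f(\vec p)\,\xi^{\otimes N}$. Here $f$ is smooth, spherically symmetric, compactly supported and normalized, and $\xi$ is a unit spinor with $\xi^\dagger\vec\sigma\xi=\vec n$ along the $z$ axis. Write $\vec p\,'=\vec p+\vec k$ and $b(\vec p\,')^{-1}b(\vec p)=\alpha+\vec\beta\cdot\vec\sigma$. Then
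\be \int e^{i\vec k\cdot\vec x}j^0\,d^3x=q\int d^3p\;\overline{f(\vec p\,')}f(\vec p)\,\frac{p_0+p_0'}{2\sqrt{p_0p_0'}}\sum_{j=0}^N\binom Nj\alpha^{N-j}(\vec\beta\cdot\vec n)^j . \ee

The part of the $j$-th term which has degree $l$ in $\vec k$ is an invariant polynomial of degree $j$ in $\vec n$. It is thus a polynomial in $\vec k^2$, $\vec k\cdot\vec n$ and $\vec n^2$, and for a complex null vector $\vec k$ it vanishes unless $j\ge l$. It also vanishes unless $j\le l$, because $\vec\beta=O(k)$. Only $j=l$ survives, with all the other factors taken at $\vec k=0$. At $\vec p=0$ the linear part of $\vec\beta$ is $-\vec k/2m$.

The powers $(\vec k\cdot\vec x)^l$ with null $\vec k$ span the harmonic polynomials $h$ of degree $l$. Hence, when the support of $f$ shrinks to $\vec p=0$,
\be \int h\,j^0\,d^3x\;\to\;q\,c_l\,h(ia\vec n),\qquad c_l=\frac{N!}{(N-l)!\,N^l},\qquad a=\frac N{2m}, \ee
with $c_l=0$ for $l>N$, whatever the shape of the packet. These are the binomial moments found in \cite{GLP,Lor}. They are also the moments of minimal coupling, which has the same spin factor for photons and for gravitons \cite{AHH,GOV}.

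By the field of the point source we mean the stationary vacuum field in $R>0$ with these moments. It is $-q\nabla\Phi_N$, where
\be \Phi_N=\sum_{l=0}^Nc_l\,(ia)^l\,\frac{P_l(\cos\vartheta)}{R^{l+1}} . \label{PhiN}\ee

\section{The lens in flat space}

\subsection{Axis data and the Szeg\H{o} curve}

On the positive axis $\Phi_N$ and $\Phi_\infty$ are given by the functions
\be g_N(w)=\sum_{l=0}^Nc_l\frac{(ia)^l}{w^{l+1}},\qquad g_\infty(w)=\frac1{w-ia}, \ee
which we continue to complex $w$. In the variable $u=w/ia$,
$$ ia\,g_N=\frac{N!}{N^Nu^{N+1}}\sum_{j=0}^N\frac{(Nu)^j}{j!},\qquad ia\,g_\infty=\frac1{u-1}. $$
We meet here the partial sums of the exponential series, studied by Szeg\H{o} \cite{Sze}, and we rederive the estimates that are needed. Taylor's formula gives
\be ia\,g_N=\frac{\nu_N}u\,(ue^{1-u})^{-N}-N\int_0^1(1-t)^Ne^{Nut}dt,\qquad \nu_N=\frac{N!\,e^N}{N^N}\sim\sqrt{2\pi N}. \label{Tay}\ee
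Since $0\le e^{-Nt}-(1-t)^N\le Nt^2e^{-Nt}$, the last term with its sign is $1/(u-1)+O(1/N)$, locally uniformly for $\re u<1$. For $|u|>1$ we use instead $0\le1-c_l\le l(l-1)/2N$, which yields
$$ a|g_N-g_\infty|\le N^{-1}(|u|-1)^{-3}. $$

Let $\cS$ be the set of $w$ for which $|u|\le1$ and $|ue^{1-u}|\le1$. It is compact, and it is star-shaped about $0$ because $|ue^{1-u}|$ increases along the radii of the unit disk. A point outside $\cS$ has either $|u|>1$, or $\re u<1$ and $|ue^{1-u}|>1$. Consequently,
\begin{align}
&g_N=g_\infty+O(1/N)&&\mbox{uniformly on closed sets disjoint from }\cS, \label{conv}\\
&|g_N|\to\infty&&\mbox{at every interior point }w\ne0\mbox{ of }\cS. \label{div}
\end{align}

\subsection{Convergence outside and growth inside}

Introduce
\be y(w)=\sqrt{(w-\z)(w-\bz)},\qquad y(0)=R, \ee
with cuts running radially outwards from $\z$ and $\bz$. As $1/y=\sum_l w^lP_l(\cos\vartheta)R^{-l-1}$ near $w=0$, we have
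\be \Phi_N=\frac1{2\pi i}\oint\frac{g_N(w)}{y(w)}\,dw \label{cont}\ee
for any loop around $0$ which avoids the cuts. The branch points lie at $u_\pm=(\pm\rho-iz)/a$. The condition $\z\in\cS$ is exactly (\ref{lens}), and $\bz\in\cS$ implies $\z\in\cS$.

Outside the lens the loop may therefore enclose all of $\cS$, and (\ref{conv}) gives $\Phi_N=1/y(ia)+O(1/N)$. Off the Kerr disk, $y(i\tau a)^2=R^2-\tau^2a^2-2i\tau az$ avoids $(-\infty,0]$ for $0\le\tau\le1$, so $y(ia)=\tilde r$. The estimate is locally uniform, and it passes to all derivatives because the functions are harmonic.

To look inside, note that the last term of (\ref{Tay}) is entire. It does not contribute to (\ref{cont}), and
\be \Phi_N=\frac{\nu_N}{2\pi i}\oint(ue^{1-u})^{-N}\frac{du}{u\,y},\qquad y=R\sqrt{1-u/u_+}\sqrt{1-u/u_-}. \label{exact}\ee
Let $R<a$ and $\rho>0$, and expand the loop to the circle $|u|=1$, wrapping it around the two cuts. The circle contributes $O(1)$. For $z\ne0$ this contribution tends to $1/\tilde r$, by Laplace's method at $u=1$. The cut $u=\tau u_+$ contributes
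$$ \frac{\nu_N}{\pi R}\,(u_+e^{1-u_+})^{-N}\int_1^{a/R}\frac{e^{-N[\ln\tau-(\tau-1)u_+]}\;d\tau}{\tau\sqrt{\tau-1}\,\sqrt{1-\tau u_+/u_-}} . $$
The real part of the square bracket is strictly increasing. The endpoint $\tau=1$ thus dominates, and the contribution is asymptotic to
$$ \frac{\sqrt2\;(u_+e^{1-u_+})^{-N}}{R\sqrt{1-u_+}\,\sqrt{1-u_+/u_-}} . $$
The other cut is smaller by a factor of order $e^{-2N\rho/a}$. Now $|1-u_+/u_-|=2\rho/R$ and $|1-u_+|=d/a$, where $d$ is the distance to the Kerr ring. On the axis, $\Phi_N=\pm g_N(z)$, and (\ref{Tay}) applies directly. We have proved

\medskip\noindent
{\bf Theorem 1.} {\it Outside $\cL$, $\Phi_N=\Phi_\infty+O(1/N)$ locally uniformly with all derivatives. At the interior points of $\cL$ other than the origin,
\be |\Phi_N|\sim\Lambda^N\times\begin{cases}\sqrt{a/(R\rho d)},&\rho>0,\\ \sqrt{2\pi N}/R,&\rho=0,\end{cases}\qquad \Lambda=\frac aR\,e^{\rho/a-1}>1 . \label{grow}\ee
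On the surface of $\cL$, away from the ring, $|\Phi_N-\Phi_\infty|$ is asymptotic to the same expression with $\Lambda=1$, and does not tend to zero.}

\subsection{The ring}

Fix a complex number $\eta$ and approach the ring along $\rho-iz=a(1+\eta/\sqrt N)$. In (\ref{exact}) take the circle $u=(1-c/\sqrt N)e^{it/\sqrt N}$, with $c=|\eta|+1$ and $|t|\le\pi\sqrt N$. It stays at a distance at least $1/\sqrt N$ from $u_\pm$. For large $N$ we thus have on it $1/y=O(N^{1/4})$ and $|ue^{1-u}|^{-N}=O(e^{-t^2/\pi^2})$.

At fixed $t$, with $v=-c+it$, one has $(ue^{1-u})^{-N}\to e^{v^2/2}$ and $N^{1/4}y\to a\sqrt{2(\eta-v)}$. By dominated convergence,
$$ N^{-1/4}\Phi_N\to\frac1{2a\sqrt\pi}\int_{-\infty}^\infty\frac{e^{v^2/2}\,dt}{\sqrt{\eta-v}} . $$
Inserting $(\eta-v)^{-1/2}=\int_0^\infty e^{-(\eta-v)k}(\pi k)^{-1/2}dk$ and integrating over $t$, we obtain

\medskip\noindent
{\bf Theorem 2.} {\it At the points $\rho-iz=a(1+\eta/\sqrt N)$,
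\be \lim_{N\to\infty}N^{-1/4}\Phi_N=\frac1{a\sqrt{2\pi}}\int_0^\infty e^{-\eta k-k^2/2}\,\frac{dk}{\sqrt k} . \ee}

The right side is entire in $\eta$, and for $\eta\to+\infty$ it matches the square-root branching of $1/\tilde r$. So the singular ring is replaced by a smooth profile of height $\sim(2s)^{1/4}/a$ and width $a/\sqrt{2s}$.

\section{The lens in Einstein-Maxwell theory}

Following section 2, we attach to the spin $s$ the solution $W_N$ of (\ref{Ernst}) which equals $\Phi_N$ on the axis. In the linear approximation it has the minimal mass, spin and electromagnetic multipoles. General results \cite{Bac} construct solutions with prescribed moments near infinity, whereas we need control up to the lens, uniformly in $N$. We use a Riemann-Hilbert problem of the kind introduced by Hauser and Ernst \cite{HE}, and verify its properties directly.

\subsection{Riemann-Hilbert problem}

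Let $\cD$ be the complement of $\cL\cup\Sigma$ in the Weyl space. It consists of the points for which $\z$ lies outside the compact star-shaped set
$$ K=\cS\cup\bar\cS\cup[-\sigma,\sigma], $$
where the bar denotes complex conjugation. Given a closed set in $\cD$, choose a smooth star-shaped curve $\Gamma$, symmetric about the real axis, which encloses $K$ and leaves the corresponding points $\z$ outside. Enlarge the closed set to the whole exterior of a slightly larger curve, so that it is connected. Then $y$ is analytic and nonzero on and inside $\Gamma$.

Let $g$ be $g_N$ or $g_\infty$, write $\tilde g(w)=\overline{g(\bar w)}$, and put
$$ T=\begin{pmatrix}1&-\kappa\tilde g\\-g&1\end{pmatrix}. $$
For $g_\infty$ one has $\det T=(w^2-\sigma^2)/(w^2+a^2)$, which is analytic and nonzero on and outside $\Gamma$, including infinity. By (\ref{conv}) the same is true for large $N$.

We seek functions $A,B$ analytic inside $\Gamma$ and $C,D$ analytic outside, such that
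\be A-\kappa\tilde gB=C,\qquad B-gA=yD\qquad\mbox{on }\Gamma, \label{RH}\ee
with $C(\infty)=1$ and $D(\infty)=0$. We define $W$ by $D=-W/w+O(w^{-2})$, that is,
\be W=\frac1{2\pi i}\oint_\Gamma\frac{gA}y\,dw . \label{W}\ee
For $\kappa=0$ one has $A=1$, and this is (\ref{cont}). In general, the relation $(A,B)^t=T^{-1}(C,yD)^t$ continues a solution across $\Gamma$, so the solution does not depend on the choice of the curve.

Let $\Pi$ be the Cauchy projector of $L^2(\Gamma)$ on the boundary values of functions analytic inside. The problem (\ref{RH}) is the Toeplitz equation
\be \Pi\left[\begin{pmatrix}1&0\\0&R/y\end{pmatrix}T\binom AB\right]=\binom10 . \label{Toe}\ee
We use the theorem of Gohberg and Krein \cite{CG}: a Toeplitz operator with a continuous invertible matrix symbol on a smooth closed curve is Fredholm, and its index is minus the winding number of the determinant. Here the index is zero, since $y$ is analytic and nonzero inside $\Gamma$, and $\det T$ is so outside.

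Take first $g=g_\infty$, and allow $C(\infty)=\epsilon$ to be $0$ or $1$. Multiply the two equations (\ref{RH}) by $w+ia$ and $(w-ia)/y$ respectively. Liouville's theorem gives
$$ (w+ia)A-\kappa B=\epsilon w+c,\qquad (w-ia)B-A=-Wy, $$
with a constant $c$, and hence
$$ (w^2-\sigma^2)B=\epsilon w+c-W(w+ia)y . $$
The right side must vanish at $w=\pm\sigma$ (doubly if $\sigma=0$). By (\ref{KN}), $y(\pm\sigma)=r-M\mp\sigma\cos\theta$, the signs being fixed by continuity from large $R$. Eliminating $c$, we find
\be \epsilon=W\,(r-M-ia\cos\theta). \ee
For $\epsilon=0$ this forces $W=c=B=A=0$, so the operator is invertible. For $\epsilon=1$ it gives $W=W_\infty$.

The symbol in (\ref{Toe}) is continuous up to $R=\infty$, where $R/y=1$. There a solution of the homogeneous equation is entire and vanishes at $w=\infty$, so the operator is again invertible. By compactness, the inverses are uniformly bounded on our closed set.

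According to (\ref{conv}), the operators for $g_N$ and $g_\infty$ differ in norm by $O(1/N)$. The problem for $g_N$ is therefore uniquely solvable for large $N$, and $A,B$ differ from their limits by $O(1/N)$ in $L^2(\Gamma)$. Then (\ref{W}) yields
\be W_N=W_\infty+O\big(1/(NR)\big). \label{rate}\ee
The symbol is analytic in $z$ and $\rho^2$, and the estimates persist in a small complex neighbourhood of any compact set. Thus $W_N$ is real-analytic, including on the axis, and its derivatives converge at the rate $1/N$.

\subsection{Field equations and axis values}

Conjugating (\ref{RH}) and using $\tilde y=y$, we obtain $T\Omega=Y$, where
$$ \Omega=\begin{pmatrix}A&\kappa\tilde B\\B&\tilde A\end{pmatrix},\qquad Y=\begin{pmatrix}C&\kappa y\tilde D\\yD&\tilde C\end{pmatrix}. $$
The function $\det\Omega=\det Y/\det T$ is entire in $w$, and equals its value $\delta$ at infinity. Since $T$ does not depend on the point of space,
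$$ {\rm adj}(\Omega)\,\d_\z\Omega={\rm adj}(Y)\,\d_\z Y/\det T . $$
Put $\lambda=y/(\z-w)$. With $\d_\z y=y/2(\z-w)$, the first column of ${\rm adj}(Y)\,\d_\z Y$ consists of
$$ \tilde CC_\z-\kappa y^2\tilde DD_\z+\frac\kappa2(w-\bz)\tilde DD,\qquad \lambda\Big[(\z-w)(CD_\z-DC_\z)+\frac12CD\Big]. $$
The first entry and the square bracket are analytic outside $\Gamma$, with the limits $-\kappa\bar WW_\z$ and $W_\z$ at infinity. The second column is similar. Since $\lambda$ is analytic and nonzero inside $\Gamma$, Liouville's theorem gives, where $\delta\ne0$,
\be \Omega^{-1}\d_\z\Omega=\frac1\delta\begin{pmatrix}-\kappa\bar W\d_\z W&\kappa\lambda\,\d_\z\bar W\\ \lambda\,\d_\z W&-\kappa W\d_\z\bar W\end{pmatrix}. \label{Lax}\ee
The same formula holds with $\d_\bz$ and $1/\lambda$ in place of $\d_\z$ and $\lambda$. This is a form of Neugebauer's linear system \cite{Neu}.

We have $\d_\bz\lambda=\d_\z\lambda^{-1}=-(\lambda-\lambda^{-1})/2(\z-\bz)$. For $\rho>0$ the functions $\lambda$ and $\lambda^{-1}$ of $w$ are linearly independent. The coefficient of $\lambda$ in the lower left entry of the compatibility condition reads
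$$ \d_\bz\Big(\frac{W_\z}\delta\Big)-\frac{W_\z-W_\bz}{2(\z-\bz)\,\delta}=\frac{\kappa W_\z}{\delta^2}\,(W\d_\bz\bar W-\bar WW_\bz). $$
It simplifies to $W_{\z\bz}+W_\rho/4\rho+2\kappa\bar WW_\z W_\bz/\delta=0$, which is (\ref{Ernst}). By analyticity, (\ref{Ernst}) holds also on the axis and where $\delta=0$.

On the positive axis $y=z-w$. Then $(A,B)^t=T^{-1}(C,yD)^t$ is entire and bounded, so $A=1$ and $B=W$. Setting $w=z$ in (\ref{RH}) gives $W=g(z)$. On the negative axis $y=w-z$, and likewise $W=-g(z)$. In both cases $W_N=\Phi_N$, as required.

\subsection{The lens cannot be crossed}

The idea is that the linear system recovers the axis data $g(w)$ from the field near the point $\z=w$, so that convergence of the field would force convergence of the data.

Let $\z_*$ be a point of the surface of $\cL$ outside $\Sigma$. Suppose that a subsequence of the $W_N$ continues analytically to a disk $V$ around $\z_*$ and converges there to $W_\infty$, uniformly with first derivatives. The Kerr-Newman ergosurface $\delta=0$ is algebraic, while the transcendental Szeg\H{o} curve contains no algebraic arc. Moving $\z_*$ along the surface and shrinking $V$, we may thus assume that the closure of $V$ avoids the axis, the rim $\z=ia$, the set $\Sigma$ and the ergosurface.

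For small $\varepsilon$ put $\z_0=(1+2\varepsilon)\z_*$, and let $U\subset V$ be a thin connected neighbourhood of the segment from $(1-\varepsilon)\z_*$ to $(1+\varepsilon)\z_*$. Choose $\Gamma$ to enclose $K$ and the closure of $U$, but not $\z_0$. By section 5.1, at the point $\z_0$ we have $\Omega_N(w)\to\Omega_\infty(w)$ for $w\in U$.

Starting from these values, integrate (\ref{Lax}) and its $\bz$ counterpart along
$$ \z(\tau)=w+\tau^2(\z_0-w) $$
from $\tau=1$ to $\tau=0$. The product $\tau\lambda$ is analytic and nonzero on this path, so the equation is regular in $\tau$ up to the end. Its final value $\hat\Omega_N(w)$ is real-analytic in $w\in U$. By our supposition it tends to $\hat\Omega_\infty(w)$, which is invertible. Denote its first column by $(\hat A_N,\hat B_N)^t$.

For $w$ near $(1+\varepsilon)\z_*$ the whole path lies in $\cD$, and $|\z(\tau)|>|w|$ for $\tau>0$. Using a tighter curve $\Gamma$, we see that for large $N$ the solution along the path is $T^{-1}Y$. At the end of the path $y=0$, so $Y$ is diagonal and
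\be \hat B_N(w)=g_N(w)\hat A_N(w). \ee
By analyticity this identity holds throughout $U$. It holds also for $N=\infty$, and then invertibility implies $\hat A_\infty\ne0$. It follows that $g_N\to g_\infty$ in $U$ along the subsequence. But $U$ contains interior points of $\cS$, which contradicts (\ref{div}). We have proved

\medskip\noindent
{\bf Theorem 3.} {\it Let $M\ge0$, $Q$ and $a>0$ be arbitrary. On every closed set outside $\cL\cup\Sigma$, the solution $W_N$ of the Ernst equation with the axis values (\ref{PhiN}) exists and is analytic for all large $N$. It tends to the Kerr-Newman solution at the rate (\ref{rate}), and its derivatives converge at the rate $1/N$ on compact sets. No point of the surface of $\cL$ outside $\Sigma$ has a neighbourhood to which a subsequence continues analytically and converges to $W_\infty$ uniformly with first derivatives.}

\medskip
The theorem has the following consequences.

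i/ The quadratures for the metric and the electromagnetic potential involve $W$ and its first derivatives, and divide only by $\delta$ and by $1+MW$ or its conjugate. For the Kerr-Newman solution $1+MW\ne0$ in $\cD$. With the integration constants fixed on the positive axis, the metrics therefore converge smoothly, at the rate $1/N$, in the part of $\cD$ reached from infinity without crossing the ergosurface. For $Q^2\ge M^2$, which includes the charge-to-mass ratio of the electron, this is all of $\cD$.

ii/ In Weyl coordinates the lens does not depend on $M$ or $Q$. The gravitational nonlinearity does not move its surface.

iii/ For a rotating black hole, (\ref{KN}) places the rim of the lens at $\theta=\pi/2$, $r=M+\sqrt{M^2-Q^2}$. This is the equator of the ergosurface, $r=2M$ in the Kerr case. {\it The fields $W_N$ do not converge on the whole exterior of any rotating black hole.}

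\section{Conclusion}

The complex position proposed in \cite{Bur} has an exact counterpart $\vec Z=b^{-1}\vec Xb$, which carries the charge of the Dirac particle and extends to any spin. The corresponding point source generates the Kerr-Newman geometry in the classical limit. It does so well inside the sphere where the multipole series diverges, up to the surface of the lens (\ref{lens}) and no further.

This also bears on the question, raised in \cite{Bur}, of why the quantum theory of the electron does not feel the Kerr ring. The ring emerges with the relative width $1/\sqrt{2s}$. For $s=1/2$ this width is the radius itself, and the exact potential (\ref{PhiN}) is just that of a charge and a magnetic dipole.

Our theorems concern the point source without radiative corrections. The near field of a wave packet depends also on its shape. In the nonlinear theory we have prescribed the axis values of $W$, as is exact for the Kerr-Newman solution. Prescriptions which differ from this one at higher orders in $G$ are not covered.

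\end{document}
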